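\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\newcommand{\ul}{\underline}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surface waves on the plasma--vacuum interface]
{A short construction of weakly nonlinear surface waves on the
plasma--vacuum interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interface between an ideal incompressible plasma and a vacuum
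in which the full Maxwell equations hold. Secchi and Yuan showed that a
linearly stable planar interface carries weakly nonlinear surface waves that
solve the equations to every order, and that these waves generate a
non-oscillating field away from the interface. We give a short,
self-contained proof of their theorem. Els\"asser variables with two
pressures and an electromagnetic potential remove the constraints, and the
WKB cascade becomes a triangular recursion. An explicit formula shows that
the non-oscillating field is present for an open dense set of initial fronts.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns high frequency waves on the free boundary that separates
an ideal incompressible plasma from a vacuum. Such boundaries arise in the
theory of magnetic confinement \cite{BFKK} and in astrophysics.

Let $\T=\R/2\pi\Z$ and $x=(x',x_3)\in\T^2\times\R$, and let the interface be
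$\Gamma(t)=\{x_3=\varphi(t,x')\}$. Above it, the velocity $u$, the magnetic
field $B$ and the total pressure $q$ obey
\begin{equation}\label{MHD}
\begin{gathered}
\partial_tu+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla q=0,\qquad
\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
\nabla\cdot u=\nabla\cdot B=0.
\end{gathered}
\end{equation}
Below it, the magnetic and electric fields obey
\begin{equation}\label{Max}
\nu\partial_tH+\nabla\times E=0,\qquad \nu\partial_tE-\nabla\times H=0,\qquad
\nabla\cdot H=\nabla\cdot E=0,
\end{equation}
where $\nu>0$ is small. With $N=(-\partial_1\varphi,-\partial_2\varphi,1)$,
the jump conditions on $\Gamma(t)$ are
\begin{equation}\label{jump}
\begin{gathered}
\partial_t\varphi=u\cdot N,\qquad B\cdot N=H\cdot N=0,\\
N\times E=\nu(u\cdot N)H,\qquad q=\tfrac12(|H|^2-|E|^2).
\end{gathered}
\end{equation}

When the displacement current is neglected, local well-posedness was proved
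by Secchi and Trakhinin \cite{ST} for a compressible plasma and by Sun, Wang
and Zhang \cite{SWZ} for an incompressible one. For
\eqref{MHD}--\eqref{jump}, Trakhinin \cite{Tr} found the stability threshold
\eqref{H1} of a planar interface. Morando, Secchi, Trakhinin and Trebeschi
\cite{MSTT} then proved an energy estimate for the linearized problem.

Al\`i and Hunter \cite{AH} described weakly nonlinear surface waves on
two-dimensional current-vortex sheets. The leading amplitude obeys a
nonlocal equation that had been introduced for Rayleigh waves in \cite{HIZ},
and Secchi \cite{Se} derived the same equation for the plasma--vacuum
interface. Pierre and Coulombel \cite{PC} constructed correctors of all
orders for three-dimensional current-vortex sheets. Secchi and Yuan \cite{SY}
extended that construction to \eqref{MHD}--\eqref{jump}. They also found that
the second corrector is in general not confined to the boundary layer. This
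effect, called \emph{rectification}, had been exhibited for elastic waves by
Marcou \cite{Ma}.

In \cite{PC,SY} the interface is straightened first, and the cascade is
written for the physical unknowns. Its linear problems are overdetermined,
and much of the work lies in verifying their compatibility conditions at
every order. Our aim is to prove the theorem of \cite{SY} in a way that
avoids this work. We make three choices.
\begin{enumerate}
\item In the plasma we use the variables $u\pm B$ of Elsasser \cite{El} and
give each its own pressure, as Cobb and Fanelli \cite{CF} do without a free
boundary. In the vacuum we use a potential in the Lorenz gauge. The linear
problems then have explicit solutions, and the only condition on the sources
is that a tangential divergence has zero average.
\item We expand the jump conditions about $x_3=0$, as in Stokes' theory of
water waves, and straighten the interface last. The vacuum equations thus
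keep constant coefficients. As in \cite{SWZ}, the problem comes down to a
scalar equation for the front.
\item We compute with whole formal series and record which coefficients each
remainder depends on. One quadratic computation then gives the leading
amplitude equation, the equations of all the correctors, and the
rectification.
\end{enumerate}
No result of \cite{SY} or of the other papers above is assumed. What we need
about the Lopatinskii determinant and the amplitude equation is proved in two
short appendices.

The rest of this section gives the setting and the theorem.
Section~\ref{s:cascade} reformulates the equations, and Section~\ref{s:fast}
solves the oscillating linear problem. The leading amplitude is found in
Section~\ref{s:lead} and the correctors in Section~\ref{s:corr}.
Section~\ref{s:rect} treats the rectification.

\subsection{The setting and the initial front}

\subsubsection{The reference state}
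Write $U=(u,B,q)$ and $V=(H,E)$. We perturb a constant solution $(U^0,V^0)$
with $\varphi=0$. The vectors $u^0,B^0,H^0$ are horizontal and are identified
with vectors of $\R^2$, while $E^0=(0,0,E^0_3)$ and
$q^0=\frac12(|H^0|^2-|E^0|^2)$. The stability condition is
\begin{equation}\label{H1}\tag{H1}
|E^0|^2<\tfrac12\Big(|B^0|^2+|H^0|^2
-\sqrt{(|B^0|^2+|H^0|^2)^2-4|B^0\times H^0|^2}\Big).
\end{equation}
Its right side is the least eigenvalue of the quadratic form
$(n\cdot B^0)^2+(n\cdot H^0)^2$ on $\R^2$. In particular $H^0\ne0$.

\subsubsection{The frequencies}
For a time frequency $\omega$ and $n\in\R^2\setminus\{0\}$, put
\begin{align*}
G(\omega,n)&=(\nu\omega H^0_1+n_2E^0_3)^2+(\nu\omega H^0_2-n_1E^0_3)^2
-(n\cdot H^0)^2,\\
d(\omega,n)&=\frac{(n\cdot B^0)^2-(\omega+n\cdot u^0)^2}{|n|}
-\frac{G(\omega,n)}{\sqrt{|n|^2-\nu^2\omega^2}},
\end{align*}
with the principal square root. Up to a nonzero factor, $d$ is the
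Lopatinskii determinant of \cite{Tr,MSTT}. The real frequencies $(\tau,\xi)$
and the wavelength $\e$ satisfy
\begin{gather}
\xi=n_0/|n_0|,\qquad \e=1/(l|n_0|),\qquad
n_0\in\Z^2\setminus\{0\}\text{ fixed},\quad l=1,2,\dots,\label{H2}\tag{H2}\\
d(\tau,\xi)=0,\qquad \sigma:=\sqrt{1-\nu^2\tau^2}>0,\label{H3}\tag{H3}\\
\tau\ne0.\label{H4}\tag{H4}
\end{gather}
Condition \eqref{H2} only serves to make the ansatz periodic in $x'$. We set
$c_\pm=\tau+\xi\cdot(u^0\pm B^0)$, so that \eqref{H3} reads
$G(\tau,\xi)=-\sigma c_+c_-$.

\subsubsection{The WKB ansatz}
For $M\ge1$ we consider
\begin{equation}\label{ansatz}
\begin{gathered}
(U,V)^{\mathrm{app},M}_\e=(U^0,V^0)
+\sum_{m=1}^M\e^m(U^m,V^m)(t,x',y_3,Y,\theta),\\
\varphi^{\mathrm{app},M}_\e=\sum_{m=2}^{M+1}\e^m\varphi^m(t,x',\theta),
\end{gathered}
\end{equation}
where $y_3=x_3-\varphi^{\mathrm{app},M}_\e$, $Y=y_3/\e$ and
$\theta=(\tau t+\xi\cdot x')/\e$.

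\subsubsection{Functional spaces and notation}
Profiles lie in $S^\pm=\ul S^\pm\oplus S^\pm_\star$ and are written
$f=\ul f+f_\star$. The \emph{residual} part $\ul f$ is independent of $Y$ and
belongs to $H^\infty([0,T]\times\T^2\times\R^\pm\times\T)$. The \emph{layer}
part $f_\star$ is $H^\infty$ in all variables, with $y_3,Y\in\R^\pm$, and for
some $\delta>0$ each of its derivatives is $O(e^{-\delta|Y|})$. For a
pressure, these conditions are imposed on the gradient only.

The mean of $f$ in $\theta$ is $\bar f$, and $f_\#=f-\bar f$. We call $f$
\emph{oscillating} if $\bar f=0$. The space of oscillating smooth functions of
$(x',\theta)\in\T^3$ is $H^\infty_\#$. The multipliers $\Lambda=|k|$ and
$\cH=-i\sgn k$ act on the modes $e^{ik\theta}$, and
$\nabla'=(\partial_1,\partial_2)$.

\subsection{The main result}

\begin{Thm}[Secchi and Yuan \cite{SY}]\label{main}
Assume \eqref{H1} and \eqref{H2}. There is $\nu_*>0$ with the following
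property. Let $0<\nu<\nu_*$, let $\tau$ satisfy \eqref{H3} and \eqref{H4},
and let $\varphi^2_0\in H^\infty_\#$. Then there are a time $T>0$, depending
on $\varphi_0^2$ only through $\|\varphi^2_0\|_{H^4(\T^3)}$, and profiles
\[
(U^m,V^m,\varphi^{m+1})\in S^+\times S^-\times H^\infty([0,T]\times\T^3),
\qquad m\ge1,
\]
such that:
\begin{enumerate}
\item[(i)] $\varphi^m=\delta_{m2}\varphi^2_0$ and
$\partial_t\overline{\varphi^m}=0$ at $t=0$, for $m\ge2$;
\item[(ii)] $\ul U^1=\ul U^2=\overline{U^1_\star}=0$ and
$\ul V^1=\ul V^2=\overline{V^1_\star}=0$, and $\ul U^3,\ul V^3$ do not depend
on $\theta$;
\item[(iii)] $\overline{u^m_{j,\star}}=\overline{B^m_{j,\star}}=0$ at $t=0$,
for $j=1,2$ and $m\ge2$;
\item[(iv)] for every $M\ge1$, the functions \eqref{ansatz} satisfy
\eqref{MHD} and \eqref{Max} on the two sides of
$\{x_3=\varphi^{\mathrm{app},M}_\e\}$ up to errors $O(\e^M)$, and
\eqref{jump} on that surface up to errors $O(\e^{M+1})$, uniformly in $x$ and
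$t\in[0,T]$;
\item[(v)] $\ul V^3\neq0$ for all $\varphi^2_0$ in an open dense subset of
$H^\infty_\#$.
\end{enumerate}
\end{Thm}

The statement in \cite{SY} also assumes $\xi\cdot u^0\ne0$, which we do not
need. It asserts that $\ul U^3\neq0$ or $\ul V^3\ne0$ for general
$\varphi^2_0$, and (v) is a precise form of that assertion. The open dense set
is given explicitly in Proposition~\ref{p:rect}.

\section{The WKB cascade}\label{s:cascade}

\subsection{Formal series}
Until Section~\ref{s:app}, $\e$ is an indeterminate, the interface is not
straightened, and $Y$ stands for $x_3/\e$. A \emph{boundary series} has
coefficients in $\mathcal B=C^\infty([0,T]\times\T^2\times\T)$. A series in
the plasma or in the vacuum has the form
$f=\ul f+f_\star=\sum_m\e^m(\ul f^m+f^m_\star)$. Here
$\ul f^m(t,x',x_3,\theta)$ lies in $H^\infty+\mathcal B$, and
$f^m_\star(t,x',Y,\theta)$ is smooth with all derivatives $O(e^{-\delta|Y|})$
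for some $\delta>0$. Finitely many negative powers of $\e$ are allowed.

Layers do not depend on $x_3$. Accordingly, we multiply a residual term by a
layer by means of Taylor's formula:
\begin{equation}\label{prod}
\ul f\,g_\star=\sum_{r\ge0}\frac{(\e Y)^r}{r!}\,
\partial_3^r\ul f|_{x_3=0}\;g_\star .
\end{equation}
This makes the series into a commutative algebra, with the commuting
derivations
\[
D_t=\partial_t+\e^{-1}\tau\partial_\theta,\qquad
D_j=\partial_j+\e^{-1}\xi_j\partial_\theta,\qquad
D_3=\partial_3+\e^{-1}\partial_Y
\]
and the multiplicative trace $f|_0=\ul f|_{x_3=0}+f_\star|_{Y=0}$. We put
$D_0=\nu D_t$, $\nabla=(D_1,D_2,D_3)$ and $\Delta=\nabla\cdot\nabla$. Repeated
indices are summed, with $j\in\{1,2\}$, $\mu,\lambda\in\{0,1,2\}$ and
$\alpha,\beta\in\{0,1,2,3\}$. Greek indices are raised with the metric
$\operatorname{diag}(-1,1,1,1)$, and $\langle a,b\rangle=a^\mu b_\mu$.

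Let $\varphi=O(\e^2)$ be a boundary series. Translation by $\varphi$ and the
trace on the moving interface are defined by
\[
\cT f=\sum_{r\ge0}\frac{\varphi^r}{r!}D_3^rf,\qquad f|_\Gamma=(\cT f)|_0 ,
\]
where $\varphi^r$ is a power. Each factor $\varphi D_3$ gains a power of $\e$,
so the sum is well defined. The map $\cT$ is multiplicative, commutes with
$D_3$, and satisfies the chain rule
\begin{equation}\label{chain}
D_\mu\cT f=\cT\big(D_\mu f+D_\mu\varphi\,D_3f\big).
\end{equation}

A map between spaces of series without negative powers is \emph{triangular}
if, for every $m$, the coefficient of $\e^m$ in the output depends only on the
coefficients of $\e^0,\dots,\e^m$ in the input. Sums, products and
compositions of triangular maps are triangular. So are traces, means and the
operators $\e D_\alpha$.

\subsection{Equations and jump conditions}
The unknown is $W=(w^\pm,p^\pm,A,\varphi)$. It consists of two vector fields
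and two pressures in the plasma, a potential $A=(A_\alpha)$ in the vacuum, and
the front. We require
\[
w^\pm,p^\pm=O(\e),\qquad A,\varphi=O(\e^2).
\]
We also require that $\ul w^\pm,\ul p^\pm,\ul A$ be independent of $\theta$,
and that $\ul w^\pm,\nabla\ul p^\pm,\ul A$ have coefficients in $H^\infty$.
The series $\ul p^\pm$ themselves need only be smooth, since pressures enter
only through their derivatives and traces.

Put $L_\pm=D_t+(u^0_j\pm B^0_j)D_j$ and
\[
a=(a_0,a_1,a_2)=(E^0_3,H^0_2,-H^0_1),\qquad
F_{\alpha\beta}=D_\alpha A_\beta-D_\beta A_\alpha,\qquad P=a^\mu F_{3\mu}.
\]
The system to be solved is
\begin{gather}
L_\mp w^\pm+\nabla p^\pm=f^\pm,\qquad \nabla\cdot w^\pm=0,\qquad
w^\pm_3|_0=L_\pm\varphi+g^\pm,\label{P}\\
D^\alpha D_\alpha A_\beta=0,\qquad D^\alpha A_\alpha=0,\qquad
A_\mu|_0=-a_\mu\varphi+h_\mu,\label{V}\\
(p^+-P)|_0=s,\label{J}\\
\overline{w^\pm_{j,\star}}=\iota^\pm_j,\qquad
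\bar\varphi=\partial_t\bar\varphi=0\qquad\text{at }t=0.\label{I}
\end{gather}
All nonlinear terms have been placed in the sources:
\begin{equation}\label{src}
\begin{aligned}
f^\pm&=\tfrac12\nabla(w^+\cdot w^-)-(w^\mp\cdot\nabla)w^\pm,\\
g^\pm&=D_j\sum_{r\ge0}\frac{\varphi^{r+1}}{(r+1)!}\,D_3^rw^\pm_j|_0,\\
h_\mu&=A_\mu|_0-(A_\mu+A_3D_\mu\varphi)|_\Gamma,\\
s&=(p^+-P)|_0-\big(p^+-P-\tfrac12w^+\cdot w^-
-\tfrac14F_{\alpha\beta}F^{\alpha\beta}\big)\big|_\Gamma,\\
\iota_j^\pm&=\overline{(w^\pm_j-\cT w^\pm_j)_\star}\,\big|_{t=0}.
\end{aligned}
\end{equation}
Let $\bF=F^0+F$, where $F^0$ is antisymmetric with $F^0_{3\mu}=a_\mu$ and
$F^0_{\mu\lambda}=0$. The physical fields are defined by
\begin{equation}\label{phys}
\begin{gathered}
u\pm B=u^0\pm B^0+w^\pm,\qquad q=q^0+p^+-\tfrac12w^+\cdot w^-,\\
H=(\bF_{23},\bF_{31},\bF_{12}),\qquad E=(\bF_{10},\bF_{20},\bF_{30}).
\end{gathered}
\end{equation}

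\begin{Prop}\label{p:equiv}
If $W$ solves \eqref{P}--\eqref{J} with the sources \eqref{src}, then the
fields \eqref{phys} solve \eqref{MHD}--\eqref{jump} as formal series, the jump
conditions being understood through the trace $|_\Gamma$.
\end{Prop}

\begin{proof}
\emph{The plasma.} Let $z^\pm=u\pm B$, $\cD_\pm=D_t+z^\pm\cdot\nabla$ and
$q^\pm=q^0+p^\pm-\frac12w^+\cdot w^-$. Then \eqref{P} gives
\begin{equation}\label{Els}
\cD_\mp z^\pm+\nabla q^\pm=0,\qquad \nabla\cdot z^\pm=0.
\end{equation}
Expanding $g^\pm$ and using $D_jw_j^\pm=-D_3w_3^\pm$, we find
$g^\pm=w_3^\pm|_0-(w^\pm\cdot N)|_\Gamma$. Hence the boundary condition in
\eqref{P} says that $(z^\pm\cdot N)|_\Gamma=D_t\varphi$, which means
$u\cdot N=D_t\varphi$ and $B\cdot N=0$ on $\Gamma$. Half the sum and half the
difference of \eqref{Els} give \eqref{MHD}, provided that $\rho=p^+-p^-$ has
zero gradient.

The divergence of \eqref{Els} gives
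$\Delta q^\pm=-\sum_{i,l}D_iD_l(z^+_iz^-_l)$, so $\Delta\rho=0$. By
\eqref{chain}, every series $v$ satisfies
$(\cD_\pm v)|_\Gamma=(D_t+z_j^\pm|_\Gamma D_j)(v|_\Gamma)$. We may therefore
apply $\cD_\mp$ to the identity $z^\pm\cdot N=D_t\varphi$ on $\Gamma$. This
gives
\[
-N\cdot\nabla q^\pm=D_t^2\varphi+(z_j^++z_j^-)D_tD_j\varphi
+\sum_{i,l\le2}z_i^+z_l^-D_iD_l\varphi\qquad\text{on }\Gamma.
\]
The right side is the same for both signs, so $(N\cdot\nabla\rho)|_\Gamma=0$.

Suppose that $\nabla\rho\neq0$, and let $\e^m$ be its lowest power. Then
$\rho_\star=O(\e^{m+1})$, and
\[
(\partial_Y^2+\partial_\theta^2)\rho_\star^{m+1}=0,\qquad
\Delta\ul\rho^m=0,\qquad
\partial_Y\rho_\star^{m+1}|_0+\partial_3\ul\rho^m|_0=0.
\]
By the first equation and the decay in $Y$, $\rho_\star^{m+1}$ is oscillating.
Since $\ul\rho^m$ is independent of $\theta$, the two terms in the boundary
condition vanish separately. Uniqueness for the Neumann problem gives
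$\rho_\star^{m+1}=0$ and $\nabla\ul\rho^m=0$, which contradicts the choice
of~$m$.

\emph{The vacuum.} The first two equations in \eqref{V} give
$D^\alpha\bF_{\alpha\beta}=0$, and the other Maxwell equations hold for any
potential. The boundary condition in \eqref{V} says that
$b_\mu:=(A_\mu+A_3D_\mu\varphi)|_\Gamma+a_\mu\varphi$ vanishes. By
\eqref{chain},
\[
0=D_\mu b_\lambda-D_\lambda b_\mu
=\big(\bF_{\mu\lambda}+D_\mu\varphi\,\bF_{3\lambda}
-D_\lambda\varphi\,\bF_{3\mu}\big)\big|_\Gamma .
\]
For $(\mu,\lambda)=(1,2)$ this is $H\cdot N=0$. For $(\mu,\lambda)=(j,0)$ it
gives the first two components of $N\times E=\nu(D_t\varphi)H$. The third
component follows because both sides are orthogonal to $N$. Finally,
\[
\tfrac12(|H|^2-|E|^2)=\tfrac14\bF_{\alpha\beta}\bF^{\alpha\beta}
=q^0+P+\tfrac14F_{\alpha\beta}F^{\alpha\beta},
\]
so \eqref{J} is the pressure balance.
\end{proof}

\section{The fast problem}\label{s:fast}

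The left sides of \eqref{P}--\eqref{J} commute with the mean in $\theta$.
Here we solve the oscillating part of \eqref{P} and \eqref{V}, regarding the
front and the sources as given. The next lemma, proved in
Appendix~\ref{a:det}, fixes $\nu_*$. Parts (a) and (b) will be used for the
means.

\begin{Lem}\label{l:det}
If $\nu_*$ is small enough, the following hold for $0<\nu<\nu_*$ and $n\neq0$.
\begin{enumerate}
\item[(a)] $|d(\omega,n)|\ge(\im\omega)^2/|n|$ when $\im\omega>0$.
\item[(b)] $d(\cdot,n)$ has real roots $\omega_1(n),\omega_2(n)$ with
$\nu|\omega_i|\le|n|/2$ and $\omega_2-\omega_1\ge m_0|n|$, where $m_0>0$ is a
constant.
\item[(c)] Under \eqref{H3} and \eqref{H4}, $c_\pm\ne0$ and
$\partial_\omega d(\tau,\xi)\neq0$.
\end{enumerate}
\end{Lem}

Let $\mathsf m(\omega,n)$ be smooth near the rays through $\pm(\tau,\xi)$ and
positively homogeneous of degree $r$. We define $\mathsf m(D)$ on oscillating
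series as follows. On the mode $e^{ik\theta}$, it acts by the Taylor expansion
of
\[
\mathsf m\big(\e^{-1}k(\tau,\xi)-i(\partial_t,\nabla')\big)
\]
about $\e^{-1}k(\tau,\xi)$. Each term is a differential operator in $(t,x')$
with coefficients of polynomial growth in $k$, and $\e^r\mathsf m(D)$ is
triangular. The map $\mathsf m\mapsto\mathsf m(D)$ respects products. All our
symbols satisfy $\mathsf m(-\omega,-n)=\overline{\mathsf m(\omega,n)}$, so
they preserve real series.

Let $K_p$ and $K_v$ have the symbols $|n|$ and $(|n|^2-\nu^2\omega^2)^{1/2}$.
Then
\[
\e K_p=\Lambda+O(\e),\qquad \e K_v=\sigma\Lambda+O(\e),\qquad
\e L_\pm=c_\pm\partial_\theta+O(\e),
\]
and all four operators are invertible on oscillating series. We write
$e^{-x_3K_p}$ for $e^{-Y\Lambda}\exp(-Y(\e K_p-\Lambda))$, expanded in powers
of $\e$, and define $e^{x_3K_v}$ in the same way. These triangular operators
send oscillating boundary series to layers in the plasma and in the vacuum,
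on which $D_3$ acts as $-K_p$ and $K_v$ respectively.

\subsection{The homogeneous case}
Since $K_p^2=-D_jD_j$ and $K_v^2=-D^\mu D_\mu$, a solution of \eqref{P} and
\eqref{V} with $f=g=h=0$ is
\begin{equation}\label{hom}
\begin{aligned}
p^\pm&=K_p^{-1}e^{-x_3K_p}L_+L_-\varphi,&\qquad
w^\pm&=-\nabla K_p^{-1}e^{-x_3K_p}L_\pm\varphi,\\
A_\mu&=-a_\mu e^{x_3K_v}\varphi,& A_3&=-K_v^{-1}D^\mu A_\mu.
\end{aligned}
\end{equation}
The formula for $A_3$ and the relation $D_3A=K_vA$ give
\begin{equation}\label{F3}
F_{3\mu}=K_vA_\mu+K_v^{-1}D_\mu D^\lambda A_\lambda .
\end{equation}
For $\mathbf n=(\nu\omega,n)$, Lagrange's identity reads
\begin{equation}\label{Lag}
\langle a,a\rangle\langle\mathbf n,\mathbf n\rangle
-\langle a,\mathbf n\rangle^2=-G(\omega,n).
\end{equation}
So $P|_0=G(D)K_v^{-1}\varphi$, and the pressure jump of \eqref{hom} is
\begin{equation}\label{disp}
(p^+-P)|_0=d(D)\varphi .
\end{equation}

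\subsection{The inhomogeneous case}
Let $f^\pm$ be oscillating layers and let $g^\pm,h$ be oscillating boundary
series. We first solve
\[
\Delta\pi^\pm=\nabla\cdot f^\pm,\qquad D_3\pi^\pm|_0=f_3^\pm|_0 .
\]
Since $\e^2\Delta=\partial_Y^2+\partial_\theta^2+O(\e)$, the coefficients of
$\pi^\pm$ are found one after another. Each Fourier mode $k\ne0$ solves a
problem $v''-k^2v=\phi$, $v'(0)=v_0$, whose decaying solution is
\begin{equation}\label{Green}
v(Y)=-\frac{v_0}{|k|}e^{-|k|Y}-\frac1{2|k|}\int_0^\infty
\big(e^{-|k||Y-Y'|}+e^{-|k|(Y+Y')}\big)\phi(Y')\,dY'.
\end{equation}
This formula preserves decay at any rate $\delta<1$, uniformly in $k$. Thus
$\pi^\pm$ is a layer, and $\e^{-1}\pi^\pm$ is a triangular function of
$f^\pm$. A solution of \eqref{P} and \eqref{V} with $\varphi=0$ is now
\begin{equation}\label{inh}
\begin{aligned}
p^\pm&=\pi^\pm+K_p^{-1}e^{-x_3K_p}L_\mp g^\pm,&\qquad
w^\pm&=L_\mp^{-1}(f^\pm-\nabla p^\pm),\\
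A_\mu&=e^{x_3K_v}h_\mu,& A_3&=-K_v^{-1}D^\mu A_\mu .
\end{aligned}
\end{equation}
Formula \eqref{F3} holds for this solution too.

\section{Solving the cascade: the leading amplitude}\label{s:lead}

Let $\eta=\sum_{m\ge0}\e^m\eta_m$ be an oscillating boundary series, and let
$W_\lin$ be the solution \eqref{hom} with front $\e^2\eta$. We look for
\[
W=W_\lin+W',\qquad \varphi=\e^2\eta+\bar\varphi .
\]
In $W'=(w'^\pm,p'^\pm,A',\bar\varphi)$, the layer parts of $w'^\pm$ and
$p'^\pm$ are to be $O(\e^2)$. Their residual parts, and also $A'$ and
$\bar\varphi$, are to be $O(\e^3)$. Let $X=\sum_{m\ge0}\e^mX_m$ be $W'$ with
these powers of $\e$ divided out. The unknowns are now $\eta$ and $X$.

We write $\cO(\e^r)$ for $\e^r$ times a triangular function of $(\eta,X)$. We
write $\cO'(\e^r)$ if, in addition, the coefficient of $\e^{r+m}$ does not
depend on $\overline{X_m}$, for every $m$.

\subsection{The source terms}
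Let $\zeta=(\nu\tau,\xi_1,\xi_2)$, so that $\langle\zeta,\zeta\rangle=\sigma^2$,
and put
\[
a^\perp=a-\sigma^{-2}\langle a,\zeta\rangle\zeta,\qquad
\gamma=(1+\sigma)c_+c_- .
\]
By \eqref{Lag} and \eqref{H3},
\begin{equation}\label{aperp}
\sigma^2\langle a^\perp,a^\perp\rangle=\sigma c_+c_- .
\end{equation}

\begin{Lem}\label{l:src}
For arbitrary $\eta$ and $X$, the sources \eqref{src} satisfy
\begin{align*}
f^\pm&=\cO(\e^2),\\
g^\pm&=\e^2c_\pm\partial_\theta(\eta\Lambda\eta)+\cO(\e^3),\\
h&=\e^3\big(\sigma a^\perp\eta\Lambda\eta
-\sigma^{-1}\langle a,\zeta\rangle\,\zeta\,
\partial_\theta(\eta\Lambda^{-1}\eta_\theta)\big)+\cO(\e^4),\\
s&=\e^2\gamma\big(\eta\eta_{\theta\theta}+\tfrac12(\Lambda\eta)^2
+\tfrac12\eta_\theta^2\big)+\cO(\e^3).
\end{align*}
Moreover, $\overline{f^\pm_\star}$ and $\iota^\pm$ are $\cO'(\e^2)$, while
$\ul f^\pm,\bar g^\pm,\bar h,\bar s$ are $\cO'(\e^3)$.
\end{Lem}

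\begin{proof}
Let $\psi=-\e^2e^{-Y\Lambda}\Lambda^{-1}\eta_\theta$. By \eqref{hom},
\eqref{F3} and \eqref{aperp}, we have up to terms $\cO(\e^2)$
\begin{align*}
w^\pm&=c_\pm\nabla\psi,& w^\pm|_0&=\e c_\pm(\xi\Lambda\eta,\eta_\theta),\\
p^+&=-\e c_+c_-e^{-Y\Lambda}\Lambda\eta,&
P&=-\e c_+c_-e^{\sigma Y\Lambda}\Lambda\eta,\\
F_{3\mu}|_0&=-\e\sigma a^\perp_\mu\Lambda\eta,&
F_{\mu\lambda}|_0&=-\e(\zeta_\mu a^\perp_\lambda-\zeta_\lambda a^\perp_\mu)
\eta_\theta .
\end{align*}
Also $A_3|_0=\e^2\sigma^{-1}\langle a,\zeta\rangle\Lambda^{-1}\eta_\theta
+\cO(\e^3)$.

The quadratic terms of $f,g,h,s,\iota$ are a priori of orders
$\e,\e^2,\e^3,\e^2,\e^2$ respectively. Each further factor $\varphi D_3$ gains
a power of $\e$, and so does each replacement of a factor from $W_\lin$ by one
from $W'$.

The expression $f^\pm$ vanishes identically when $w^\pm=c_\pm\nabla\psi$, so
$f^\pm=\cO(\e^2)$. The expansions of $g^\pm$ and $h$ follow from
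\[
g^\pm=D_j(\varphi w^\pm_j|_0)+\cO(\e^3),\qquad
h_\mu=-\varphi F_{3\mu}|_0-D_\mu(\varphi A_3|_0)+\cO(\e^4).
\]
Up to $\cO(\e^3)$, the source $s$ is the sum of the three terms
\begin{align*}
-\varphi D_3(p^+-P)|_0&=\e^2(1+\sigma)c_+c_-\,\eta\eta_{\theta\theta},\\
\tfrac12w^+\cdot w^-|_0&=\tfrac12\e^2c_+c_-
\big((\Lambda\eta)^2+\eta_\theta^2\big),\\
\tfrac14F_{\alpha\beta}F^{\alpha\beta}|_0&=\tfrac12\e^2\sigma c_+c_-
\big((\Lambda\eta)^2+\eta_\theta^2\big).
\end{align*}

It remains to consider the means. The leading terms of $g^\pm$ and $s$ have
zero mean, the second by Parseval's identity. At the orders stated, $X$ does
not enter $h$ or $\iota$. It enters $f,g,s$ at those orders only through terms
that are bilinear in $W_\lin$ and $W'$. Since $W_\lin$ is oscillating, the
means of such terms do not involve $\bar X$. Finally, $\ul f^\pm$ is quadratic
in $\ul w^\pm=\cO(\e^3)$.
\end{proof}

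\subsection{The nonlocal equation for the front}
We satisfy the oscillating part of \eqref{P} and \eqref{V} by requiring that
$W'_\#$ be the solution \eqref{inh} with data $f_\#,g_\#,h_\#$. By
Lemma~\ref{l:src}, this requirement has the form
\begin{equation}\label{R1}
X_\#=(\text{a triangular function of }\eta)+\cO(\e).
\end{equation}

Next we compute the contribution of \eqref{inh} to the pressure jump. We have
$\pi^+=\cO(\e^3)$ and, up to $\cO(\e^3)$,
\begin{align*}
K_p^{-1}L_-g^+_\#&=-\e^2c_+c_-\Lambda(\eta\Lambda\eta),\\
P|_0=\e^{-1}\sigma\Lambda\langle a^\perp,h_\#\rangle
&=\e^2\sigma c_+c_-\Lambda(\eta\Lambda\eta).
\end{align*}
Together with \eqref{disp}, this turns the oscillating part of \eqref{J} into
$d(D)\eta=\gamma Q(\eta,\eta)+\cO(\e)$. Here $Q$ is the symmetric bilinear
operator defined by
\[
Q(\eta,\eta)=\Lambda(\eta\Lambda\eta)+\eta\eta_{\theta\theta}
+\tfrac12(\Lambda\eta)^2+\tfrac12\eta_\theta^2 .
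\]
The symbol $d$ is even and positively homogeneous of degree one, and
$d(\tau,\xi)=0$. Hence $d(D)=\cH(d_\tau\partial_t+d_\xi\cdot\nabla')+O(\e)$,
where $(d_\tau,d_\xi)$ is the gradient of $d$ at $(\tau,\xi)$. So the
oscillating part of \eqref{J} is equivalent to an equation
\begin{equation}\label{R2}
(d_\tau\partial_t+d_\xi\cdot\nabla')\eta+\gamma\cH Q(\eta,\eta)=\cO(\e),
\end{equation}
whose right side is oscillating. By Lemma~\ref{l:det}, $d_\tau\ne0$. At order
$\e^0$ we recover the amplitude equation of \cite{HIZ,AH,SY}.

\begin{Lem}\label{l:amp}
There is a constant $c>0$ such that, for $T=c/(1+\|\varphi^2_0\|_{H^4})$, the
problem
\[
(d_\tau\partial_t+d_\xi\cdot\nabla')\eta_0+\gamma\cH Q(\eta_0,\eta_0)=0,
\qquad\eta_0|_{t=0}=\varphi_0^2,
\]
has an oscillating solution $\eta_0\in\mathcal B$. For every oscillating
$\phi\in\mathcal B$, the problem
\[
(d_\tau\partial_t+d_\xi\cdot\nabla')v+2\gamma\cH Q(\eta_0,v)=\phi,
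\qquad v|_{t=0}=0,
\]
has an oscillating solution $v\in\mathcal B$, with the same $T$.
\end{Lem}

The proof is in Appendix~\ref{a:amp}. From now on $T$ and $\eta_0$ are fixed.

\section{Solving the cascade: the correctors}\label{s:corr}

\subsection{The means}
The mean of \eqref{P}--\eqref{I} is the same system, with unknowns and sources
that are independent of $\theta$.

\begin{Lem}\label{l:mean}
Let the sources be independent of $\theta$, with $f^\pm_\star,\iota^\pm=O(\e^2)$
and $\ul f^\pm,g^\pm,h,s=O(\e^3)$. Assume that $\ul f^\pm$ has coefficients in
$H^\infty$ and that $\int_{\T^2}g^\pm dx'=0$. Then \eqref{P}--\eqref{I} has a
solution independent of $\theta$, with $A_\star=0$, $w^\pm_{j,\star}=O(\e^2)$,
and all other parts $O(\e^3)$. Once these powers of $\e$ are divided out, the
solution is a triangular function of the sources.
\end{Lem}

\begin{proof}
\emph{Step 1: the fast means.} The layer part of the interior equations in
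\eqref{P} is
\begin{gather*}
\partial_Yw^\pm_{3,\star}=-\e\,\partial_jw^\pm_{j,\star},\qquad
\partial_Yp^\pm_\star=\e(f^\pm_{3,\star}-L_\mp w^\pm_{3,\star}),\\
L_\mp w^\pm_{j,\star}=f^\pm_{j,\star}-\partial_jp^\pm_\star,\qquad
w^\pm_{j,\star}|_{t=0}=\iota^\pm_j .
\end{gather*}
At each order, the first line gives $w^\pm_{3,\star}$ and $p^\pm_\star$ from
lower orders, by integration from $Y=+\infty$. The second line is then a
transport equation for $w^\pm_{j,\star}$. We obtain $w^\pm_{j,\star}=O(\e^2)$,
$w^\pm_{3,\star},p^\pm_\star=O(\e^3)$ and $\int_{\T^2}w^\pm_{3,\star}dx'=0$.

\emph{Step 2: the slow means.} The residual parts and $\varphi$ must solve
\eqref{P}--\eqref{J} with the sources
\[
\ul f^\pm,\qquad g^\pm-w^\pm_{3,\star}|_0,\qquad h,\qquad s-p^+_\star|_0 .
\]
These are $O(\e^3)$, and the second has zero average in $x'$. The operators
now do not contain $\e$, so we treat each coefficient separately and call its
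data $f,g,h,s$ again.

Extend the data to $t\in\R$, with compact support in $t$, by a fixed linear
operator that acts in $t$ only and preserves $H^\infty$ \cite{See}. Take the
Fourier transform of $e^t$ times the data in $(t,x')$. This represents them as
superpositions of modes $e^{i(\omega t+n\cdot x')}$ with $\im\omega=1$ and
$n\in\Z^2$. On these modes $L_\pm$, $K_p$ and $K_v$ are numbers, with
$|L_\pm|\ge1$, $K_p=|n|$ and
\[
2(\re K_v)^2=|K_v^2|+\re K_v^2\ge2\nu^2 .
\]

For $n\ne0$, take the sum of \eqref{hom} and \eqref{inh}, where $\pi^\pm$ is
given by \eqref{Green} with $(|n|,x_3)$ in place of $(|k|,Y)$. By
\eqref{disp}, condition \eqref{J} prescribes $d(\omega,n)\hat\varphi$, and
$|d|\ge1/|n|$ by Lemma~\ref{l:det}(a). This determines $\hat\varphi$.

For $n=0$ we have $g^\pm=0$. Take $\varphi=w^\pm_3=0$ and
$w^\pm_j=L_\mp^{-1}f^\pm_j$. Take $A$ from \eqref{inh}, and put
$p^\pm=s+P|_0+\int_0^{x_3}f^\pm_3$.

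All these operations lose at most a fixed power of $|\omega|+|n|$ in each
Sobolev norm. Inverting the transform and restricting to $[0,T]$, we obtain a
solution with $w^\pm,\nabla p^\pm,A,\varphi\in H^\infty$ and
$\int_{\T^2}\varphi\,dx'=0$.

\emph{Step 3: the initial front.} For $n\ne0$, let $\omega_1,\omega_2$ be the
roots in Lemma~\ref{l:det}(b). Formula \eqref{hom} with
$\varphi=e^{i(\omega_l(n)t+n\cdot x')}$, $l=1,2$, gives two solutions of
\eqref{P}--\eqref{J} with zero sources. They decay at least like
$e^{-|n||x_3|/2}$. Since $\omega_2-\omega_1\ge m_0|n|$, a superposition of
them with rapidly decreasing coefficients has the same values of $\varphi$ and
$\partial_t\varphi$ at $t=0$ as the solution of Step~2. We subtract it and
take real parts.
\end{proof}

The source $\bar g^\pm$ in \eqref{src} is a divergence in $x'$, so it has zero
average. By Lemmas~\ref{l:src} and~\ref{l:mean}, the mean of
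\eqref{P}--\eqref{I} is therefore satisfied if $\bar X$ solves an equation of
the form
\begin{equation}\label{R3}
\bar X=\cO'(1).
\end{equation}

\subsection{The induction}
We now solve \eqref{R2}, \eqref{R1} and \eqref{R3} together. Let $m\ge0$, and
suppose that $\eta_l$ and $X_l$ are known for $l<m$. Consider the coefficient
of $\e^m$ in each equation.
\begin{enumerate}
\item For $m=0$, equation \eqref{R2} is the nonlinear equation of
Lemma~\ref{l:amp}. For $m\ge1$ it is the linear equation of that lemma for
$\eta_m$, with a known source. We solve it with $\eta_m|_{t=0}=0$.
\item Equation \eqref{R1} gives $(X_m)_\#$ in terms of $\eta_0,\dots,\eta_m$
and $X_0,\dots,X_{m-1}$.
\item Equation \eqref{R3} gives $\overline{X_m}$ in terms of these and
$(X_m)_\#$.
\end{enumerate}
This produces a solution $W$ of \eqref{P}--\eqref{src} on $[0,T]$. By
Proposition~\ref{p:equiv}, the fields $U,V$ in \eqref{phys} and the front
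$\varphi$ form a formal solution of \eqref{MHD}--\eqref{jump}.

\subsection{Approximate solutions}\label{s:app}
Let $\varphi^m$ be the coefficients of $\varphi$. Choose
$\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$. If
$\ul U^m+\widetilde U^m_\star$ is the coefficient of $\e^m$ in $\cT U$, set
\[
U^m=\ul U^m(t,x',y_3,\theta)+\chi(y_3)\,\widetilde U^m_\star(t,x',Y,\theta),
\]
and define $V^m$ from $\cT V$ in the same way. These profiles belong to $S^+$
and $S^-$.

Property (i) of Theorem~\ref{main} follows from \eqref{I} and the initial
values of the $\eta_m$. The first condition in \eqref{I} says that
$\overline{(\cT w^\pm_j)_\star}=0$ at $t=0$, which is (iii). The profiles
$U^1,V^1$ come from $W_\lin$ alone, so they are oscillating layers. The
residual parts of $U-U^0$ and $V-V^0$ are $O(\e^3)$ and independent of
$\theta$, and $\cT$ changes them by $O(\e^5)$. This proves (ii).

We turn to (iv). By \eqref{chain}, the series $\cT U$ and $\cT V$ solve
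\eqref{MHD}--\eqref{jump} with $D_\mu$ replaced by $D_\mu-(D_\mu\varphi)D_3$
and with traces taken at $0$. This is exactly how derivatives and traces act
on the ansatz \eqref{ansatz}. Truncate $\cT U$ and $\cT V$ after $\e^M$, and
$\varphi$ after $\e^{M+1}$. Then $\cT U$, $\cT V$ and $D_\mu\varphi$ change by
$O(\e^{M+1})$, and the first derivatives of $\cT U$ and $\cT V$ change by
$O(\e^M)$. Hence the formal errors are $O(\e^M)$ in the interior equations and
$O(\e^{M+1})$ in the jump conditions, and their coefficients are bounded
functions.

Now let $\e$ be a number. The true errors differ from the formal ones only
through the cut-off $\chi$ and the product rule \eqref{prod}. For every $r$ we
have $|y_3|^re^{-\delta|y_3|/\e}\le C_r\e^r$. So terms containing $1-\chi$ or
$\chi'$ are uniformly $O(\e^r)$, and the true product of a residual term and a
layer differs from the first $r$ terms of \eqref{prod} by $O(\e^r)$. Taking
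$r$ large gives (iv).

\section{The rectification phenomenon}\label{s:rect}

Boundary formulas for the residual electric field are derived in
\cite[Section~6]{SY}. We use the normal magnetic field instead, because at
$t=0$ it can be read off from the initial front. Put
\[
\ell=\sigma(a_2^\perp,-a_1^\perp),\qquad
I_0(x')=\overline{\varphi_0^2\,\Lambda\varphi_0^2}
=\sum_{k\ne0}|k|\,|\hat\varphi^2_0(x',k)|^2 .
\]

\begin{Prop}\label{p:rect}
The vector $\ell$ is nonzero, and
\[
\ul H^3_3\big|_{t=0,\;y_3=0}=\ell\cdot\nabla'I_0 .
\]
The set of $\varphi^2_0$ for which $\ell\cdot\nabla'I_0\not\equiv0$ is open and
dense in $H^\infty_\#$.
\end{Prop}

\begin{proof}
Suppose that $\ell=0$. Then $\langle a^\perp,\zeta\rangle=0$ and $\tau\ne0$
force $a^\perp=0$. This contradicts \eqref{aperp}, because $c_\pm\neq0$.

Take the mean of the boundary condition in \eqref{V} at order $\e^3$. By
Lemma~\ref{l:src},
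\[
\ul A^3_\mu|_0=\sigma a^\perp_\mu\,\overline{\eta_0\Lambda\eta_0}
-a_\mu\overline{\varphi^3}.
\]
At $t=0$ the right side is $\sigma a_\mu^\perp I_0$. Since
$\ul H^3_3=\partial_1\ul A^3_2-\partial_2\ul A^3_1$, the formula follows.

The map $\varphi^2_0\mapsto\ell\cdot\nabla'I_0$ is continuous, so the set is
open. The map is quadratic, and it is nonzero at $\phi=b(x')\cos\theta$ for a
suitable $b$, because there $I_0=b^2/2$. It therefore vanishes at no more than
two points of any line $\varphi^2_0+\R\phi$. So the set is dense.
\end{proof}

This gives (v) and completes the proof of Theorem~\ref{main}.

\appendix

\section{The Lopatinskii determinant}\label{a:det}

\begin{proof}[Proof of Lemma~\ref{l:det}]
The roots of $d$ were analysed in \cite{Tr,MSTT}. We argue directly, by the
maximum principle. By homogeneity, let $|n|=1$. Write $u=n\cdot u^0$,
$H_\perp=n_2H^0_1-n_1H^0_2$ and $K=\sqrt{1-\nu^2\omega^2}$. Then
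\[
d(\omega)=(n\cdot B^0)^2-(\omega+u)^2+v(\omega),\qquad
v(\omega)=(n\cdot H^0)^2K-\frac{(\nu\omega H_\perp+E^0_3)^2}{K}.
\]
By \eqref{H1}, $m_n^2:=(n\cdot B^0)^2+(n\cdot H^0)^2-(E_3^0)^2\ge m_0^2$ for a
constant $m_0>0$. For bounded $\omega$ we have
$d=m_n^2-(\omega+u)^2+O(\nu)$, uniformly in $n$. So for small $\nu$, $d$ is
positive at $-u$ and at $-u\pm m_0/2$, and negative at $-u\pm2m_n$. This
gives (b).

We may assume $\nu|u^0|<1$. The function
\[
R(\omega)=\frac{v(\omega)-v(-u)}{\omega+u}
\]
is holomorphic for $\im\omega>0$ and bounded at infinity. It is continuous up
to the real axis except at $\pm1/\nu$, where it is
$O(|\omega\mp1/\nu|^{-1/2})$. It is real on $(-1/\nu,1/\nu)$. For
$\pm\nu\omega>1$, the boundary value of $K$ is $\mp i|K|$, so $\pm\im v\le0$
and $\im R\le0$. By the Phragm\'en--Lindel\"of principle, $\im R\le0$ in the
upper half-plane. (The real parts of $(-i(\omega\mp1/\nu))^{-2/3}$ and
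$(-i\omega)^{2/3}$ serve as barriers.) Since $d(-u)>0$,
\[
\im\frac{d(\omega)}{\omega+u}
=\im\Big(-(\omega+u)+\frac{d(-u)}{\omega+u}+R(\omega)\Big)\le-\im\omega .
\]
Thus $|d(\omega)|\ge|\omega+u|\im\omega$, which gives (a). Now take $n=\xi$
and let $\omega\to\tau$ vertically. We obtain
$|\partial_\omega d(\tau,\xi)|\ge|\tau+u|$, and $\tau\ne-u$ because $d(-u)>0$.

Finally, suppose that $c_+c_-=0$. Then $\tau$ equals one of the two numbers
$\tau_*=-\xi\cdot(u^0\pm B^0)$, which do not depend on $\nu$. By \eqref{H4},
$\tau_*\neq0$, and by \eqref{H3}, $G(\tau_*,\xi)=0$. But $G(\tau_*,\xi)$ is a
quadratic polynomial in $\nu$ with leading coefficient $\tau_*^2|H^0|^2\ne0$.
It has no root in $(0,\nu_*)$ if $\nu_*$ is small. This proves (c).
\end{proof}

\section{The amplitude equation}\label{a:amp}

\begin{proof}[Proof of Lemma~\ref{l:amp}]
We use the energy method of Hunter \cite{Hu}. Tame estimates for general
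kernels are due to Wheeler and Williams \cite{WW}. For the present kernel the
proof is short.

Let $\kappa=(n,k)\in\Z^3$ be dual to $(x',\theta)$, let $\|\cdot\|_r$ be the
$H^r(\T^3)$ norm, and put
$[\phi]=\sum|\kappa|^2|\hat\phi(\kappa)|\le C\|\phi\|_4$. We have
\begin{gather*}
\widehat{Q(\phi,v)}(\kappa)=\sum_{\kappa_1+\kappa_2=\kappa}
\Theta(k_1,k_2)\,\hat\phi(\kappa_1)\hat v(\kappa_2),\\
2\Theta(k_1,k_2)=|k_1+k_2|(|k_1|+|k_2|)-k_1^2-k_2^2+|k_1k_2|-k_1k_2 .
\end{gather*}
Considering the cases $k_1k_2\ge0$ and $k_1k_2<0$, we see that $\Theta$ is the
product of the two smallest of $|k_1|$, $|k_2|$ and $|k_1+k_2|$. In particular
$\Theta(k-k',k')$ is symmetric in $k$ and $k'$. So, for real $\phi$ and $v$,
\[
2\big(\cH Q(\phi,v),v\big)_{L^2}=-i\sum_{\kappa,\kappa'}(\sgn k-\sgn k')\,
\Theta(k-k',k')\,\hat\phi(\kappa-\kappa')\,\hat v(\kappa')\,
\overline{\hat v(\kappa)} .
\]
Only terms with $kk'<0$ contribute, and for these
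$\Theta=|kk'|\le|k-k'|^2$. Young's inequality gives
\begin{equation}\label{skew}
\big|\big(\cH Q(\phi,v),v\big)_{L^2}\big|\le[\phi]\,\|v\|_0^2 .
\end{equation}

Apply a derivative of order $r$ in $(x',\theta)$ to the nonlinear equation and
use Leibniz' rule. The terms in which all derivatives fall on one factor are
controlled by \eqref{skew}. In the other terms, $i$ derivatives fall on the
first factor, with $1\le i\le r-1$. For these we use
$\Theta\le|\kappa_1||\kappa_2|$ and
\[
|\kappa_1|^{i+1}|\kappa_2|^{r-i+1}
\le|\kappa_1|^2|\kappa_2|^r+|\kappa_1|^r|\kappa_2|^2 ,
\]
which bound their $L^2$ norms by $C_r[\eta_0]\|\eta_0\|_r$. The operator
$d_\xi\cdot\nabla'$ is skew-adjoint. Therefore
\[
\frac{d}{dt}\|\eta_0\|_r^2\le C_r\|\eta_0\|_4\|\eta_0\|_r^2
\qquad\text{for every }r.
\]

The same estimate holds for the Galerkin approximations by finitely many modes
with $k\neq0$. With $r=4$, it bounds them in $H^4$ up to the time
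$T=c/(1+\|\varphi_0^2\|_4)$. Gronwall's lemma then bounds every $H^r$ norm on
the same interval, and the equation bounds all time derivatives. A subsequence
converges to a smooth oscillating solution.

For the linear equation, \eqref{skew} and $\Theta\le|\kappa_1||\kappa_2|$ give
\[
\frac d{dt}\|v\|_r^2\le C_r(\eta_0)\big(\|v\|_r^2+\|\phi\|_r^2\big)
\qquad\text{on }[0,T],
\]
and the same compactness argument applies.
\end{proof}

\end{document}
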